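\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{When Can the Reality Criterion Be True?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Glick and Boge have argued, against Maudlin, that EPR's Reality Criterion can be coherently denied. We determine exactly where it can be affirmed. If measurements are freely chosen and leave distant chances undisturbed, then every certain prediction about one part of a bipartite quantum system, made by measuring the other, is of one of three kinds. Either it is trivial, or the criterion holds of it in some models and fails in others, or the criterion fails of it in every model. A single operator product separates the last kind from the rest, for all states, pure or mixed. No hidden variables can supply such a prediction with an element of reality unless an ordinary mixture of quantum states already does.
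\end{abstract}

\section{Introduction}

Einstein, Podolsky, and Rosen (EPR) rest their case for the incompleteness of quantum mechanics (QM) on a sufficient condition for being real.

\begin{description}
\item[Reality Criterion (RC):] ``If, without in any way disturbing a system, we can predict with certainty (i.e., with probability equal to unity) the value of a physical quantity, then there exists an element of physical reality corresponding to this physical quantity'' \citep[p.~777]{EPR}.
\end{description}

\citet{Maudlin} regards RC as analytic. \citet{GB} answer that the step from certainty to a prior determinant can be refused. A subjectivist about probability can refuse it. So can someone who consults an oracle about the future, someone impressed by null events in infinite outcome spaces, or an objectivist of the sort described by \citet{Stairs}. Glick and Boge add that none of this requires giving up physical reality.

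Their argument leaves two things undone. It has little purchase on a defender of RC who takes chances to be physical, admits no oracles, and considers only finite experiments. And while it shows that RC \emph{may} be denied, it does not say where RC \emph{must} be denied, or where it can be kept.

More has been learned since. \citet{GHS} argue that RC is a special case of the Common Cause Principle. Most recently, \citet{Schnabel} observes that RC amounts to outcome independence when outcomes are perfectly correlated. He also shows that a Bell test on the singlet state contradicts RC, given free settings and parameter independence. Related limits on predetermination are known for pure entangled states \citep{Hardy,BKP,CR,Leegwater}. But a certain prediction requires neither a pure state nor a perfect correlation. It is enough that one outcome here rules out one outcome there.

Below we treat all such predictions. Suppose that in the state $\rho$ an outcome $E$ of Alice's rules out an outcome $F$ of Bob's. We prove that RC can hold of this prediction, in the absence of disturbance, if and only if
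\[
(E\otimes 1)\,\rho\,(1\otimes F)=0 .
\]
Even then RC is not guaranteed, unless the prediction is trivial (Theorem~\ref{tri}). The condition catches some states that satisfy every Bell inequality in ordinary one-step experiments, and it spares some that violate one. For several large families of states we also determine when RC can hold of all predictions together (Theorem~\ref{joint}).

The same coherence term appears, for $E$ of rank one, in recent work of \citet{ZCa,ZCb}, who show that its nonvanishing implies steering; see \citet{SongBae} for a related two-qubit result. Steering, however, only excludes hidden \emph{quantum} states for Bob, and an element of reality need not be a quantum state. What is new here, so far as we know, is a condition that is both necessary and sufficient, and that holds against hidden states of any kind.

\section{Maudlin's Argument, with Chances}
\label{arg}

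For Maudlin, a disturbance is a change of physical state, and RC covers any certain prediction of ``how the system will react in some experiment'' \citeyearpar[pp.~6--7]{Maudlin}. As Glick and Boge note, his reasoning has two steps. We may put them as follows.

\begin{enumerate}
\item If the reaction is certain, a fact about the system settles it.
\item If the predicting procedure does not disturb the system, that fact was in place beforehand, whether or not the procedure was to be carried out.
\end{enumerate}

To assess these steps we need some terms. Alice and Bob hold systems with finite-dimensional Hilbert spaces $\mathcal H_A$ and $\mathcal H_B$, in a joint state $\rho$.\footnote{Finite dimension is needed only for Theorem~\ref{joint}. The proof of Theorem~\ref{tri} applies to any density operator, with ranges replaced by their closures.} We write $\ev{X}=\tr(\rho X)$ and omit tensor factors of the identity. A \emph{procedure} is a finite sequence of quantum measurements in one laboratory, each with finitely many outcomes. It may use local ancillas, and later steps may depend on earlier outcomes. An \emph{event} is a set of possible records of a specified procedure. QM associates with each event an \emph{effect}, an operator between $0$ and $1$. If Alice's event $e$ has effect $E$ and Bob's event $f$ has effect $F$, the probability of both is $\ev{EF}$.

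Call $(E,F)$ an \emph{exclusion} if $\ev{EF}=0$. On seeing $e$, Alice can then be certain that $f$ will not occur. Predicting the value of a quantity is the case $F=1-Q$, where $Q$ projects onto that value. An exclusion is \emph{trivial} if $\ev{E}=0$ or $\ev{F}=0$: either Alice never gets to make the prediction, or she could have made it without measuring.

Let $\lambda$ be the complete physical state before the procedures begin. A \emph{model} of $\rho$ consists of a probability measure $\mu$ over such states and, for each pair of procedures, chances $p_\lambda$ for their joint records, measurable in $\lambda$, such that
\[
\int p_\lambda(e,f)\,d\mu(\lambda)=\ev{EF}.
\]
The procedures are freely chosen, in the sense that $\mu$ does not depend on them. Nothing is assumed about what $\lambda$ is. We impose one further condition.

\begin{description}
\item[No Disturbance (ND):] If either party's procedure is cut short, the joint chances, given $\lambda$, of the remaining outcomes in both laboratories are unchanged.
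\end{description}

Suppose Alice goes first. Then ND says that performing an operation on her system makes no difference to the chances for Bob's, and that no choice makes a difference to the chances of earlier outcomes. For one-step procedures it is parameter independence, and the sequential form is standard \citep{Gallego}. Cutting a procedure down to nothing shows that $p_\lambda(e)$ is independent of what Bob does and $p_\lambda(f)$ of what Alice does.

Every decomposition $\rho=\sum_\lambda w_\lambda\rho_\lambda$ into finitely many density operators gives an ND model, with $p_\lambda(e,f)=\tr(\rho_\lambda EF)$. We call these models \emph{ensembles}. A general ND model need not be an ensemble, and its chances need not be quantum mechanical at all.

Now apply steps 1 and 2 to an exclusion. In any run in which $e$ occurs, the prior state $\lambda$ includes a fact which settles that $f$ will not. So $p_\lambda(f)=0$ for almost every $\lambda$ with $p_\lambda(e)>0$. That is,
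\begin{equation}
p_\lambda(e)\,p_\lambda(f)=0\qquad\text{for $\mu$-almost every }\lambda. \tag{R}
\end{equation}
A model \emph{upholds} RC for $(E,F)$ if (R) holds for every pair of events with these effects. The word ``every'' is RC's own demand, since the prediction is equally certain however the measurements are performed.

Condition (R) asks very little. The determinant need not be intrinsic to Bob's system, it may differ between ways of measuring, and it need only give $f$ chance zero. So where (R) fails, RC fails on the stronger readings too. Where we show that (R) can be met, we use ensembles. There the determinant can be taken to be the reduced state of Bob's own system in $\rho_\lambda$, as Maudlin would want.

\section{Objections}

Call an exclusion \emph{coherent} if $E\rho F\neq0$. For projections, this says that $\rho$ has an off-diagonal block between ``$E$ and not $F$'' and ``$F$ and not $E$.'' A trivial exclusion is never coherent, since $\ev{E}=0$ implies $E\rho=0$, and likewise for $F$.

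\begin{theorem}
\label{tri}
Let $(E,F)$ be an exclusion for $\rho$.
\begin{enumerate}
\item[(a)] If it is trivial, every ND model upholds RC for it.
\item[(b)] If it is neither trivial nor coherent, some ND models uphold RC for it and some do not. One that does is an ensemble with two members.
\item[(c)] If it is coherent, no ND model upholds RC for it.
\end{enumerate}
\end{theorem}

\subsection{Contingency}
\label{cont}

\begin{proof}[Proof of (a) and (b)]
If $\ev{E}=0$, the nonnegative function $p_\lambda(e)$ has integral zero, so (R) holds. The same goes for $F$. This proves (a).

If the exclusion is not trivial, the ensemble whose only member is $\rho$ violates (R), since $\ev{E}\ev{F}>0$. Suppose also that $E\rho F=0$. Put $S=\sqrt\rho$, and let $\Pi$ project onto the range of $SF$. Then $(1-\Pi)SF=0$, and $(ES)(SF)=0$ gives $ES\Pi=0$. Hence the positive operators $\rho_1=S\Pi S$ and $\rho_2=S(1-\Pi)S$ satisfy
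\begin{equation}
\rho=\rho_1+\rho_2,\qquad E\rho_1=0,\qquad \rho_2F=0. \label{split}
\end{equation}
Both are nonzero, since $\tr(\rho_1F)=\ev{F}$ and $\tr(\rho_2E)=\ev{E}$. Once normalized, they form an ensemble in which $e$ has chance zero in the first member and $f$ has chance zero in the second.
\end{proof}

The one-member ensemble can be furnished so as to meet Maudlin's own definition of non-disturbance. Consider a world in which the intrinsic state of each system is its reduced density operator, updated only by the operations and outcomes in its own laboratory. The pair also stands in a relation, fixed at the source and represented by $\rho$. A law assigns joint chances to records by the Born rule, and strictly forbids any record of chance zero.\footnote{The picture is not ours. Compare the nonlocal randomness of \citet{Gisin14} and the account of local states in \citet{Myrvold}.}

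In this world the chances are objective, each experiment has finitely many outcomes, and nobody sees the future. Alice's prediction cannot fail. Her procedure, whatever its result, leaves the intrinsic state of Bob's system exactly as it was. That state even governs the system's behavior, for it fixes the chances of all Bob's outcomes. Yet it gives $f$ the positive chance $\ev{F}$. If only intrinsic facts count as facts about the system, step 1 is false. If relations to Alice's outcome count as well, the fact that settles the reaction was not there beforehand, and step 2 is false. This happens for every nontrivial exclusion.

A defender of RC might respond that acquiring such a relation is itself a disturbance. Non-disturbance would then require $p_\lambda(f\mid e)=p_\lambda(f)$ whenever $p_\lambda(e)>0$. But for an exclusion the left side is already zero almost everywhere, so this requirement is just (R).\footnote{This is the connection with screening off and outcome independence drawn by \citet{GHS} and \citet{Schnabel}.} One can certainly make RC analytic by that stipulation. The cost is that we could no longer use it as a criterion, since establishing its antecedent would be the same task as establishing its consequent. In case (b), no measurement statistics and no appeal to ND could do the job, because our two models agree on both.

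\subsection{Impossibility}

Part (c) follows from a quantitative statement which does not even require perfect certainty. For any effects $E$ of Alice's and $F$ of Bob's, put
\[
X=\sqrt{E}\,\sqrt{1-F},\qquad Y=\sqrt{1-E}\,\sqrt{F}.
\]

\begin{lemma}
\label{bound}
Let $U$ and $V$ be unitaries on $\mathcal H_A$ and $\mathcal H_B$. Put $\kappa=|\ev{XU^\dagger VY}|$ and $\delta=\ev{EF}$. There are two-step procedures, with events $e$ and $f$ whose effects are exactly $E$ and $F$, such that in every ND model
\[
\int\min\{p_\lambda(e),\,p_\lambda(f)\}\,d\mu(\lambda)\;\geq\;\frac{\kappa^4}{25}-2\delta .
\]
\end{lemma}

The idea is to measure $E$ and $F$ in two steps, in such a way that the coherence is still available after the first step. Each party could then complete the measurement or do something slightly different, and ND ties the chances of these alternatives together.\footnote{Preliminary filtering is due to \citet{Popescu} and \citet{Gisin96}. Strongly unbalanced filters like ours are used for two qubits by \citet{VW} and \citet{Hirsch}. The combination $\Delta$ in the proof is that of \citet{CH}, and the use of Bell violations to bound predetermination follows \citet{BKP}. We have not tried to optimize the constants.}

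\begin{proof}
Change the phase of $V$ so that $\ev{XU^\dagger VY}=\kappa$. Since $X^2+Y^2=E(1-F)+(1-E)F\le1$, the Cauchy--Schwarz inequality gives $\kappa\le\frac12$.

\emph{The procedures.} Fix $\varepsilon\in[0,1]$ and a real number $t$. Put
\[
A_0=U\sqrt E,\quad A_1=\varepsilon\sqrt{1-E},\qquad
B_0=V\sqrt F,\quad B_1=\varepsilon\sqrt{1-F}.
\]
Alice's first measurement has two outcomes. The outcome \emph{pass} has Kraus operator $A_0\otimes\ket0+A_1\otimes\ket1$, which sets a local two-level pointer. The outcome \emph{stop} has Kraus operator $\sqrt{1-\varepsilon^2}\sqrt{1-E}$. The corresponding effects sum to $1$.

After a pass she measures the pointer in one of two bases. In the basis $\ket0,\ket1$, call the resulting events $e$ and $e'$. The effect of $e$ is $A_0^\dagger A_0=E$. Alternatively, she uses a basis containing $(\ket0+t\ket1)/\sqrt{1+t^2}$, and we call the event of finding that vector $a$. Each of $e$, $e'$ and $a$ includes the initial pass. Bob does the same with $B_0$ and $B_1$, giving events $f$, $f'$ and $b$, where $f$ has effect $F$.

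\emph{What ND requires.} Define
\[
\Delta_\lambda=p_\lambda(a,b)-p_\lambda(a,f)-p_\lambda(e,b)-p_\lambda(e',f').
\]
By ND, the joint chance of an event of Alice's and a pass of Bob's does not depend on Bob's second step, and conversely. Therefore
\begin{align*}
p_\lambda(a,b)&\le p_\lambda(a,\text{pass})=p_\lambda(a,f)+p_\lambda(a,f'),\\
p_\lambda(a,f')&\le p_\lambda(\text{pass},f')=p_\lambda(e,f')+p_\lambda(e',f').
\end{align*}
Together these give $\Delta_\lambda\le p_\lambda(e,f')\le p_\lambda(e)$. Exchanging the parties gives $\Delta_\lambda\le p_\lambda(e',f)\le p_\lambda(f)$. So the integral in the lemma is at least $\Delta=\int\Delta_\lambda\,d\mu$, and $\Delta$ is fixed by QM.

\emph{What QM predicts.} Let $\psi_{ij}=A_iB_j\sqrt\rho$, and use the inner product $(\psi,\phi)=\tr(\psi^\dagger\phi)$. Then $\psi_{01}=\varepsilon UX\sqrt\rho$ and $\psi_{10}=\varepsilon VY\sqrt\rho$, and
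\begin{gather*}
\|\psi_{00}\|^2=\delta,\qquad \|\psi_{11}\|^2\le\varepsilon^4,\\
\|\psi_{01}\|^2+\|\psi_{10}\|^2\le\varepsilon^2,\qquad (\psi_{01},\psi_{10})=\varepsilon^2\kappa .
\end{gather*}
The Born rule gives
\begin{align*}
\Delta={}&\frac{\|\psi_{00}+t\psi_{01}+t\psi_{10}+t^2\psi_{11}\|^2}{(1+t^2)^2}\\
&-\frac{\|\psi_{00}+t\psi_{10}\|^2+\|\psi_{00}+t\psi_{01}\|^2}{1+t^2}-\|\psi_{11}\|^2 .
\end{align*}
Let $\overline\Delta$ be the average of this expression at $t$ and $-t$. The odd powers of $t$ cancel, leaving
\begin{align*}
(1+t^2)^2\,\overline\Delta={}&2t^2\operatorname{Re}(\psi_{01},\psi_{10})-t^4\big(\|\psi_{01}\|^2+\|\psi_{10}\|^2\big)\\
&+2t^2\operatorname{Re}(\psi_{00},\psi_{11})-(1+2t^2)\big(\|\psi_{00}\|^2+\|\psi_{11}\|^2\big)\\
\geq{}&2t^2\varepsilon^2\kappa-t^4\varepsilon^2-(1+3t^2)(\delta+\varepsilon^4).
\end{align*}
Choose $t^2=\kappa$ and $\varepsilon^2=\kappa^2/5$. Since $1+3\kappa\le\frac52$, the last line is at least $\kappa^4/10-(1+3\kappa)\delta$. Since $(1+\kappa)^2\le\frac94$ and $1+3\kappa\le2(1+\kappa)^2$, we obtain $\overline\Delta\ge\kappa^4/25-2\delta$. At least one sign of $t$ gives $\Delta\ge\overline\Delta$.
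\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri}(c)]
For an exclusion, $\delta=0$, and so $\sqrt E\sqrt F\sqrt\rho=0$. Thus the range of $\sqrt E\sqrt\rho$ lies in the kernel of $F$, which gives $X\sqrt\rho=\sqrt E\sqrt\rho$. Likewise $Y\sqrt\rho=\sqrt F\sqrt\rho$. Hence $Y\rho X=\sqrt F\rho\sqrt E$, and this is nonzero because $E\rho F\neq0$.

Some product operator has nonzero trace against $Y\rho X$, and every local operator is a linear combination of unitaries. So we can choose $U$ and $V$ with
\[
\kappa=|\tr(U^\dagger V\,Y\rho X)|>0 .
\]
By Lemma~\ref{bound}, $p_\lambda(e)$ and $p_\lambda(f)$ are both positive on a set of positive measure. This contradicts (R).
\end{proof}

It would not help to say that the element of reality arises between the two steps. The proof makes $p_\lambda(e,f')$ and $p_\lambda(e',f)$ both positive on a set of positive measure, so (R) still fails after conditioning on the two passes.

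Nor could a one-step argument have proved the theorem. \citet[state $\rho_G$]{Hirsch} show that for $0<q\le\frac12$ the two-qubit state
\[
\tfrac14\Big[\,q\,\Psi_-+(2-q)\proj0\otimes\tfrac12+q\,\tfrac12\otimes\proj0+(2-q)\proj{00}\,\Big],
\]
where $\Psi_-$ is the singlet projection and $\tfrac12$ the maximally mixed state, has a Bell-local model for all one-step measurements. In that model $p_\lambda(e,f)=p_\lambda(e)p_\lambda(f)$, so (R) holds for all one-step exclusions. Yet $\bra{11}\rho\ket{11}=0$, while $\bra{10}\rho\ket{01}=-q/8$. So the outcomes $1$ and $1$ form a coherent exclusion, and no ND model of the two-step experiments upholds RC for it.

\subsection{Entanglement}

So far we have taken predictions one at a time. Say that RC is \emph{tenable} for $\rho$ if a single ND model upholds it for all exclusions. By Theorem~\ref{tri}, this requires that no exclusion be coherent. RC is tenable for every separable state: in an ensemble of product states, $\ev{EF}=\sum_\lambda w_\lambda\,p_\lambda(e)p_\lambda(f)$, and if the sum vanishes then so does each term.

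Tenability does not imply separability, or even Bell locality. Let $\sigma$ be a two-qubit state of full rank that violates the CHSH inequality, such as a slightly noisy singlet. Add a third level on each side, and consider $\frac12\sigma+\frac12\proj{22}$. This state still violates the inequality if every observable is given the value $+1$ on the new level. It has nontrivial exclusions, such as $(\proj2,\,1-\proj2)$. But each of its exclusions is trivial for $\sigma$ and for $\proj{22}$ separately, so that ensemble upholds RC throughout.

For many states, however, including all pure states and all states of rank two, entanglement is exactly what stands in the way. Write $\rho_A$ and $\rho_B$ for the reduced states. Call a projection $Q$ of Bob's an \emph{EPR quantity} if Alice has a projection $P$ such that $(P,1-Q)$ and $(1-P,Q)$ are both exclusions. This is the case of perfect correlation.

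\begin{theorem}
\label{joint}
\leavevmode
\begin{enumerate}
\item[(a)] Given any family of EPR quantities, some ND model upholds RC for all of their defining exclusions if and only if each quantity commutes with $\rho$.
\item[(b)] If one system is a qubit, RC is tenable if and only if no exclusion is coherent. If both are qubits, RC is tenable if and only if $\rho$ is separable or all its exclusions are trivial.
\item[(c)] If $\rank\rho\le\max\{\rank\rho_A,\rank\rho_B\}$, RC is tenable if and only if $\rho$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The two exclusions give $P\rho=PQ\rho=Q\rho$. So $P\rho(1-Q)=Q\rho(1-Q)$, which vanishes just when $Q$ commutes with $\rho$. Necessity now follows from Theorem~\ref{tri}(c).

Conversely, suppose $Q$ and $Q'$ commute with $\rho$, and let $P'$ be the partner of $Q'$. Then
\[
QQ'\rho=QP'\rho=P'Q\rho=P'\rho Q=Q'\rho Q=Q'Q\rho .
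\]
So the quantities preserve the range of $\rho$, and there they commute with one another and with $\rho$. A common eigenbasis gives an ensemble of pure states. In each member, every $Q$ has a definite value and its partner has the same value, so (R) holds.

(b) Let Alice hold the qubit, and suppose that no exclusion is coherent.\footnote{The removal of product components in this part resembles arguments of \citet{Kraus} and \citet{ZCb}. Part (c) ends in the same commuting normal form as the proof by \citet{HLVC} that states of such low rank are separable if their partial transpose is positive. \citet{ChenD} show that the entangled states in this range of ranks are distillable.} Call a positive operator $\sigma$ \emph{admissible} if $\tr(\sigma EF)=0$ and $E\sigma F=0$ for every exclusion $(E,F)$ of $\rho$. We show, by induction on rank, that an admissible $\sigma$ is a finite sum of positive operators for each of which all these exclusions are trivial. Applied to $\rho$, this yields the required ensemble.

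If all the exclusions are trivial for $\sigma$, we are done. Otherwise take one that is not, and split $\sigma=\sigma_1+\sigma_2$ as in (\ref{split}). The projection $\Pi$ used there is nonzero and has its range inside that of $\sigma$, so $\sigma_2$ has smaller rank than $\sigma$. Since $E\sigma_1=0$ and $E$ is a nonzero operator on a qubit, $\sigma_1$ is supported on a single ray of $\mathcal H_A$ tensored with $\mathcal H_B$. It is therefore a product operator.

For any exclusion $(E',F')$ of $\rho$, the inequality $\sigma_1\le\sigma$ gives $\tr(\sigma_1E'F')=0$. As $\sigma_1$ is a product, this exclusion is trivial for $\sigma_1$, and so $E'\sigma_1F'=0$. Hence $\sigma_2$ is admissible, and the induction proceeds.

If Bob also holds a qubit and there is a nontrivial exclusion, both terms in (\ref{split}) are products, so $\rho$ is separable. The converse directions follow from Theorem~\ref{tri} and the remark on separable states above.

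(c) Suppose that no exclusion is coherent. We must show that $\rho$ is separable. Exchanging the parties if necessary, and discarding the unused part of $\mathcal H_B$, assume that
\[
\rank\rho\le n=\rank\rho_B=\dim\mathcal H_B .
\]
Write $\rho=\sum_{k=1}^n\proj{\phi_k}$, allowing zero vectors. For $\alpha\in\mathcal H_A$, let $K_\alpha$ be the $n\times n$ matrix with columns $(\bra\alpha\otimes1)\phi_k$. These matrices form a linear space $\mathcal K$, and
\[
(\bra\alpha\otimes1)\,\rho\,(\ket{\alpha'}\otimes1)=K_\alpha K_{\alpha'}^\dagger .
\]
If $K_\alpha^\dagger\beta=0$ for unit vectors $\alpha$ and $\beta$, then $(\proj\alpha,\proj\beta)$ is an exclusion. Since it is not coherent, we have
\begin{equation}
K^\dagger\beta=0\ \Longrightarrow\ KL^\dagger\beta=0\qquad\text{for all }K,L\in\mathcal K. \label{star}
\end{equation}

First we show that $\mathcal K$ contains an invertible matrix. Take $K\in\mathcal K$ of maximal rank $r$, and let $K^\dagger\beta=0$. Choose $v_1,\dots,v_r$ so that the $K^\dagger v_i$ are independent. Suppose some $L\in\mathcal K$ had $L^\dagger\beta\notin\ran K^\dagger$. Then for small real $s\ne0$, the $r$ vectors $(K+sL)^\dagger v_i$ and the vector $(K+sL)^\dagger\beta/s=L^\dagger\beta$ would be independent, contradicting maximality. So $L^\dagger\beta\in\ran K^\dagger$. But (\ref{star}) puts $L^\dagger\beta$ in $\ker K$, which is orthogonal to $\ran K^\dagger$. Thus $L^\dagger\beta=0$ for all $L$. It follows that $\bra\beta\rho_B\ket\beta=0$, so $\beta=0$ and $K$ is invertible.

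The space $\mathcal M=K^{-1}\mathcal K$ contains the identity. It inherits (\ref{star}), as one sees by substituting $\gamma=K^\dagger\beta$. Let $M\in\mathcal M$ and $M^\dagger\gamma=\bar z\gamma$. Applying (\ref{star}) to $M-z$ gives
\[
MN^\dagger\gamma=zN^\dagger\gamma\qquad\text{for all }N\in\mathcal M .
\]
Taking $N=1$ shows that $M\gamma=z\gamma$. So the span of the eigenvectors of $M^\dagger$ is invariant under $M$. Its orthogonal complement is then invariant under $M^\dagger$ and contains no eigenvector of $M^\dagger$, so it is zero. The displayed equation therefore says that $MN^\dagger=N^\dagger M$ on a spanning set.

In particular, every member of $\mathcal M$ is normal. A normal matrix is a polynomial in its adjoint, so the members of $\mathcal M$ also commute with one another. They thus have a common orthonormal eigenbasis $u_1,\dots,u_n$. For an orthonormal basis $\ket i$ of $\mathcal H_A$, write $K^{-1}K_iu_k=m_{ik}u_k$, and put $\chi_k=\sum_im_{ik}\ket i$. Then
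\[
\rho=\sum_{i,j}\ket i\bra j\otimes K_iK_j^\dagger=\sum_k\proj{\chi_k}\otimes K\proj{u_k}K^\dagger ,
\]
which is separable.
\end{proof}

We leave open when RC is tenable for all predictions together if both systems have dimension at least three and $\rho$ has higher rank. For each prediction taken singly, Theorem~\ref{tri} is complete.

\section{What Remains of Physical Reality?}

Glick and Boge suspect that behind the claim of analyticity lies a fear that whoever denies RC has let go of the physical world. They reply that a subjectivist can keep that world while denying that QM represents it. Our results allow a stronger reply. In the world of Section~\ref{cont}, QM does represent a mind-independent reality, and RC fails there for every nontrivial prediction. Moreover, a realist who accepts single outcomes, free choices, ND and the quantum statistics \emph{has} to deny RC for each coherent exclusion, whatever she takes reality to contain. RC cannot be the minimal content of realism.

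None of this refutes Maudlin's own view of the physics. He can give up ND, as the Bohmian does. But he is then making a claim about how the world works, and reflection on the word ``disturb'' will not establish it. Theorem~\ref{tri} tells him exactly which predictions oblige him to make that claim. If he prefers to widen the meaning of ``disturb'' until RC is true by definition, the same theorem identifies the predictions that cannot always be made without disturbance in his sense.

The predictions that remain offer little to the EPR program. Whenever any ND model supplies a given prediction with an element of reality, a mixture of at most two quantum states supplies one too. For the perfectly correlated quantities that EPR had in mind, this is possible only when the quantity commutes with the state. So, in the absence of disturbance, RC is guaranteed only for trivial predictions, it is optional where QM can already treat the outcome as a matter of ignorance, and it is false everywhere else.

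\end{document}
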